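\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}
\def\ZZ{{\mathbb{Z}}}
\def\KK{{\mathbb{K}}}
\def\cO{{\mathcal{O}}}
\def\cP{{\mathcal{P}}}
\def\cK{{\mathcal{K}}}
\def\fq{{\mathfrak{q}}}
\def\Hdg{\mathrm{Hdg}}
\def\pt{\mathrm{pt}}
\def\even{\mathrm{even}}
\def\tM{{\widetilde M}}
\def\ttau{{\tilde\tau}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\kod}{kod}

\begin{document}

\title{An optimal atomic criterion for irrationality of fourfolds}
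\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benedetti, Fay, Gu\'er\'e, Manivel and Perrin gave a numerical criterion for the irrationality of Hodge general Fano hyperplane sections of Fano fivefolds. We extend it to arbitrary smooth projective fourfolds and to all their deformations, and we determine the optimal bound. We also obtain obstructions below that bound. The transcendental lattice of a rational fourfold $X$ comes from minimal surfaces, and we show that their Picard numbers are at most $b_2(X)$ when the Hodge classes of $X$ are generated by divisors. No Gromov--Witten invariant is computed.
\end{abstract}

\maketitle

\section{Introduction}

Katzarkov, Kontsevich, Pantev and Yu \cite{kkpy} use quantum multiplication by the Euler field to cut the cohomology of a smooth complex projective variety into \emph{Hodge atoms}. By Iritani's blow-up formula \cite{Ir1}, the atoms of a rational fourfold come from points, curves and surfaces. To deduce that a given fourfold is irrational, one normally has to compute part of its quantum cohomology.

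Benedetti, Fay, Gu\'er\'e, Manivel and Perrin found a case where this can be avoided. Let $X$ be a Fano hyperplane section of a Fano fivefold $Y$, with $b_1(X)=b_3(X)=0$ and $p:=h^{3,1}(X)>h^{3,1}(Y)$. By \cite[Theorem 4.1]{bfgmp}, $X$ is irrational if its vanishing cohomology has dimension at least $10+12p$ and contains no nonzero Hodge class.

In this note we let $X$ be any smooth projective fourfold. We replace the vanishing cohomology by any Hodge substructure $V\subset H^4(X,\QQ)$, with $V^{3,1}\ne0$, that becomes simple on some deformation of $X$. Our first result (Theorem \ref{thm:main}) is the following.
\begin{itemize}
\item If $p\ge2$ and $\dim V\ge 9+12p$, then \emph{no} smooth deformation of $X$ is rational. When $b_2(X)=1$, the inequality $\dim V\ge14+10p$ is also sufficient.
\item If $p=1$, $\dim V\ge22$ and $X$ is rational, then $V$ contains $H^2(S,\QQ)(-1)$ for a projective K3 surface $S$.
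\end{itemize}
The bounds $9+12p$ and $22$ are optimal for every $p$, already for very general hyperplane sections (Proposition \ref{prop:optimal}). For Hodge general members, the gain of one unit is close to \cite[Corollary 2.5]{bfgmp}. The special members and the bound for $b_2(X)=1$ need a new argument. The K3 statement was proved by quantum computations for cubic \cite{G1} and Gushel--Mukai fourfolds \cite{bmp}, and the introduction of \cite{bfgmp} notes that it lies beyond the criterion given there.

Our second result (Theorem \ref{thm:lattice}) makes no assumption on the size of $V$. By work of OpenAI \cite{oai} and Gu\'er\'e \cite{G2}, the transcendental lattice of a rational fourfold $X$ is a sum of transcendental lattices of minimal surfaces $S$. We prove that
$$\rho(S)\le b_2(X)+k(X),$$
where $k(X)$ is the codimension of the span of products of divisors among the Hodge classes of degree four. We also prove that $S$ is never properly elliptic when $b_2(X)=1$. Fay \cite[Proposition 1.2]{Fay} showed how to turn a bound on $\rho(S)$ into lattice obstructions, and obtained such bounds by computing small quantum cohomology. Ours is read off the classical cohomology ring, so it applies to families whose quantum cohomology is unknown (Corollary \ref{cor:divisible}).

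Both results come from the solutions of the quantum differential equation that are polynomial in $z^{-1}$. For each surface $S$ they define a subspace $W\subset H^4(X,\QQ)$, which remains a Hodge substructure when $X$ is deformed. The other solutions are detected by a Laplace transform in a symplectic space of dimension $2+2b_2(X)$, where they are almost isotropic. This forces $W$ to be large. The transform is Dubrovin's second structure connection \cite{Du}, at a parameter related to anticanonical divisors in \cite{IMM}. The formal type of the quantum connection is used as a birational invariant in \cite{kkpy,CCKKM,CHL}, and monodromy symmetries of big quantum cohomology were exploited by Hu \cite{Hu}.

All varieties are smooth, connected and projective over $\CC$. A \emph{deformation} of $X$ is a variety joined to $X$ by a chain of smooth projective families over connected bases. We identify their cohomology groups by parallel transport along a path.

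\section{On atoms of rational fourfolds}

\subsection{Hodge atoms and the quantum connection}

Let $M$ be a variety and $\Hdg(M)\subset H^{\even}(M,\QQ)$ its space of Hodge classes. Choose a homogeneous basis $\alpha_0=1,\alpha_1,\dots$ of the Hodge classes of degree different from $2$, and put $\tau=\sum t_j\alpha_j$. We set $\deg t_j=2-\deg\alpha_j$ and $\deg Q^\beta=2c_1(M)\cdot\beta$. Let $A_M$ be the ring of finite sums of homogeneous series
$$\sum_\beta Q^\beta P_\beta(t),\qquad P_\beta\in\QQ[t],$$
where $\beta$ runs over the numerical classes of effective curves, including $0$. The quantum product $\star$ at $\tau$ is defined over $A_M$.

Choose a real ample class $\omega$ that separates numerical curve classes. Then $A_M$ lies in the field of series $\sum Q^\beta f_\beta$, with $f_\beta\in\QQ(t)$, having finitely many terms below each value of $\omega\cdot\beta$. Thus $A_M$ is a domain, and the elements of its fraction field $F_M$ have such expansions.

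Each $a\in\Hdg(M)$ defines a derivation $\partial_a$. We have $\partial_{\alpha_j}=\partial/\partial t_j$, and $\partial_aQ^\beta=(a\cdot\beta)Q^\beta$ if $a$ has degree $2$. The common kernel of these derivations in $F_M$ is $\QQ$. Let $\kappa$ be quantum multiplication by the Euler field $c_1(M)+\sum(1-\frac12\deg\alpha_j)t_j\alpha_j$, and let $\mu$ act on $H^j(M)$ by $\frac12(j-\dim M)$. For the Poincar\'e pairing $(\ ,\ )$, the operator $\kappa$ is self-adjoint and $\mu$ is skew. The \emph{quantum connection}
$$\nabla=z\partial_z-z^{-1}\kappa+\mu,\qquad \nabla_a=\partial_a+z^{-1}a\star$$
is flat. In particular
\begin{equation}\label{eq:flat}
\partial_a\kappa=a\star-\,[\mu,a\star].
\end{equation}
This identity remains valid when $a$ and $\tau$ are allowed to be arbitrary even classes. For $u\in F_M$ we will use the twisted operators
$$\nabla^u=\nabla+z^{-1}u,\qquad\nabla^u_a=\nabla_a-z^{-1}\partial_au,$$
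which also commute with each other.

The generalized eigenspaces of $\kappa$ are the coarse atoms of $M$. If $S$ is a minimal surface with $p_g(S)>0$, then $K_S$ is nef, so the spaces of unmarked nonconstant stable maps of genus zero have negative virtual dimension. The quantum product of $S$ is therefore the cup product, and $\kappa=t_0+c_1(S)-t_{\pt}\,\pt$. This motivates the following definition.

\begin{defn}\label{def:type}
Let $S$ be a minimal surface with $p_g(S)>0$. An eigenvalue $u\in F_M$ of $\kappa$ is \emph{of type $S$} if there exist a field $\KK\supset F_M$, an element $\gamma\in\KK$, and a parity-preserving $\KK[[z]]$-linear map
$$\Phi\colon H^*(S,\KK)[[z]]\to H^*(M,\KK)[[z]]$$
such that $\Phi|_{z=0}$ is an isomorphism onto the generalized $u$-eigenspace, and
$$\nabla^u\circ\Phi=\Phi\circ\big(z\partial_z-z^{-1}(c_1(S)-\gamma\,\pt)+\mu_S\big).$$
\end{defn}

\subsection{Blow-ups}

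In this subsection $M$ has dimension at most two, or is a fourfold with $h^{2,0}(M)=0$. For a surface or a fourfold, let $T(M)$ be the orthogonal complement of the Hodge classes in the middle integral cohomology modulo torsion. For a point or a curve, put $T(M)=0$. Then
$$H^{\even}(M,\QQ)=\Hdg(M)\oplus T(M)_\QQ.$$
Quantum multiplication by Hodge classes commutes with the Hodge group, so it preserves both summands. The twist $(-1)$ of a Hodge lattice shifts the type by $(1,1)$ and changes the sign of the form.

\begin{lemma}\label{lem:constant}
The spectral projectors of $\kappa$ on $T(M)\otimes\overline{F_M}$ are defined over $\overline\QQ$.
\end{lemma}

\begin{proof}
On $T(M)$ we have $\mu=0$, so \eqref{eq:flat} shows that $\partial_a\kappa$ commutes with $\kappa$ there. A spectral projector $P$ is a polynomial in $\kappa$, hence $\partial_aP$ commutes with $P$. Differentiating $P^2=P$ gives $(1-2P)\partial_aP=0$, so $\partial_aP=0$. The entries of $P$ are thus algebraic over the constants of $F_M$.
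\end{proof}

Let $\varphi\colon\tM\to M$ be the blow-up of a subvariety $\iota\colon Z\hookrightarrow M$ of codimension $r\ge2$. Let $\jmath\colon D\hookrightarrow\tM$ be the exceptional divisor and $\pi\colon D\to Z$ the projection. Put
$$R=\CC[\fq^{\pm1/(2r-2)}][[Q,\ttau]],$$
where $Q$ is the Novikov variable of $M$ and $\ttau$ denotes coordinates on all of $\Hdg(\tM)$. The Novikov monomials of $\tM$ and $Z$ are sent to $Q^{\varphi_*\beta}\fq^{-D\cdot\beta}$ and $Q^{\iota_*\beta}\fq^{-c_1(N_{Z/M})\cdot\beta/(r-1)}$. A superscript $\circ$ denotes the value at $Q=\ttau=0$. The following is \cite[Theorem 5.18]{Ir1}, restricted to Hodge classes by means of \cite[Section 2, Proposition 8, Corollary 11]{Ir2}.

\begin{theorem}[Iritani]\label{thm:iritani}
There exist $\tau\in\Hdg(M)\otimes R$, classes $\varsigma_0,\dots,\varsigma_{r-2}\in\Hdg(Z)\otimes R$, and an isomorphism
$$\Psi\colon H^*(\tM)\otimes R[[z]]\to\big(H^*(M)\oplus H^*(Z)^{\oplus(r-1)}\big)\otimes R[[z]]$$
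with the following properties.
\begin{enumerate}
\item[(a)] $\Psi$ intertwines $\nabla$ at $\ttau$ with the direct sum of the operators $\nabla$ at $\tau$ and at the $\varsigma_j$.
\item[(b)] The map $\ttau\mapsto(\tau,\varsigma_0,\dots,\varsigma_{r-2})$ has invertible Jacobian. The degree two parts of $\tau^\circ$ and $\varsigma_j^\circ$ do not depend on $\fq$.
\item[(c)] $\Psi$ preserves parity and commutes with the universal Hodge group.
\item[(d)] The $M$-component of $\Psi^\circ(\varphi^*v)$ is $v+O(\fq^{-1})$. If $r=2$, then
$$\Psi^\circ(\varphi^*v+\jmath_*\pi^*v')=(v,\sqrt{-1}\,v')+O(\fq^{-1}).$$
\end{enumerate}
\end{theorem}

The lattice decomposition in the next statement is due to \cite{oai,G2}, and the description of the atoms is in the spirit of \cite{kkpy}. We give a proof because we need both for the same surfaces.

\begin{prop}\label{prop:split}
Let $X$ be a rational fourfold. There exist an orthogonal decomposition $T(X)=T_1\oplus\dots\oplus T_n$, distinct elements $u_i\in A_X$, and minimal surfaces $S_i$ with $p_g(S_i)>0$, such that $\kappa$ acts on $T_i$ as $u_i$, the eigenvalue $u_i$ is of type $S_i$, and $T_i$ is Hodge isometric to $T(S_i)(-1)$.
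\end{prop}

\begin{proof}
Call $M$ \emph{split} if it satisfies this conclusion, without the twist when $M$ is a surface. Varieties with $T(M)=0$ are split, and so are minimal surfaces with $p_g>0$. We claim that if $Z$ is split, then $\tM$ is split if and only if $M$ is. Applied to blow-ups of points, the claim shows that all surfaces are split. Applied to a weak factorization \cite{AKMW} between $X$ and $\PP^4$, it then proves the proposition.

By the divisor equation, evaluating the quantum product of $Z$ at $\varsigma_j$ means applying a homomorphism $A_Z\to R$. It multiplies the image of the Novikov monomial of class $\beta$ by $e^{\varsigma_j\cdot\beta}$, and sends $t$ to the remaining coordinates of $\varsigma_j$. There are similar homomorphisms for $M$ and $\tM$.

All of them are injective. For $\tM$ this holds because $\beta$ is determined by $\varphi_*\beta$ and $D\cdot\beta$. For $Z$, use $\tau-\tau^\circ$ and the $\varsigma_j-\varsigma_j^\circ$ as coordinates on $R$, as (b) allows. The coefficient of a given monomial in $Q$ in the image of a series is then a finite sum of terms
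$$(\text{unit of }\CC[\fq^{\pm1/(2r-2)}])\cdot e^{(\varsigma_j-\varsigma_j^\circ)\cdot\beta}\,P_\beta(\varsigma_j).$$
The $P_\beta$ do not involve the degree two coordinates, and exponentials of distinct linear forms are linearly independent. This proves injectivity for $Z$, and the case of $M$ is the same. So all three fields $F_{\tM},F_M,F_Z$ embed in an algebraic closure $\Omega$ of the fraction field of $R$.

Let $y$ be the $H^0$-coordinate of $\tau-\tau^\circ$. The operator $\kappa_M-y$ and the operators $\kappa_Z$ do not depend on $y$. Hence $\partial/\partial y$ takes the value $1$ on the eigenvalues of $\kappa_M$ and $0$ on those of $\kappa_Z$, and these spectra are disjoint. Note that $T(Z)=0$ unless $Z$ is a surface in a fourfold. In that case $r=2$, and there is only one copy of $H^*(Z)$.

Consider the classical Hodge isometry $\theta\colon T(M)\oplus T(Z)(-1)\to T(\tM)$. By (a) and (c), $\Psi_0=\Psi|_{z=0}$ conjugates $\kappa_{\tM}$ on $T(\tM)$ to $\kappa_M\oplus\kappa_Z$ on $T(M)\oplus T(Z)$. For $u\in\Omega$, the corresponding spectral projectors satisfy $P_u\Psi_0=\Psi_0\widetilde P_u$. They are constant by Lemma \ref{lem:constant}. Set $Q=\ttau=0$ and take the coefficient of $\fq^0$. By (d), and since $P_u$ commutes with $\mathrm{diag}(1,\sqrt{-1})$, we obtain $\widetilde P_u=\theta P_u\theta^{-1}$.

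Thus $\theta$ matches the generalized eigenspaces in $T(\tM)$ with those in $T(M)$ and $T(Z)$. If $\kappa$ is scalar on one of two matching spaces, it is scalar on the other. When these spaces are rational, the scalars lie in the respective rings $A$.

Finally, one of two matching eigenvalues is of type $S$ if and only if the other is. Indeed, pass to a common extension of $\KK$ and $\Omega$. Then compose $\Phi$ with $\Psi$ and the projection to the relevant summand, or with the inclusion of that summand and $\Psi^{-1}$. Since the spectra are disjoint, the result satisfies Definition \ref{def:type}. This proves the claim.
\end{proof}

Comparing Hodge numbers, and the dimensions of the even and odd parts of the generalized eigenspaces, we get
\begin{equation}\label{eq:count}
\sum_i p_g(S_i)=h^{3,1}(X),\qquad \sum_i(\rho(S_i)+2)\le\dim\Hdg(X),\qquad 2\sum_i q(S_i)\le b_3(X).
\end{equation}

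\subsection{Consequences of Noether's formula}

For a minimal surface $S$ with $p_g(S)>0$, put
$$\nu(S)=b_2(S)+2,\qquad \nu(S)=b_2(S)-2,\qquad \nu(S)=b_2(S)-1$$
when its Kodaira dimension $\kod(S)$ is $0$, $1$, $2$ respectively.

\begin{lemma}\label{lem:noether}
If $\kod(S)=0$, then $S$ is a K3 surface and $\nu(S)=24$, or an abelian surface and $\nu(S)=8$. If $\kod(S)\ge1$, then $\nu(S)\le8+12p_g(S)$. If $\kod(S)=2$, then also $\nu(S)\le13+10p_g(S)$.
\end{lemma}

\begin{proof}
The first assertion is part of the classification of surfaces \cite{BHPV}. Noether's formula reads
\begin{equation}\label{eq:noether}
b_2(S)=10+12p_g(S)-8q(S)-K_S^2.
\end{equation}
We have $K_S^2=0$ if $\kod(S)=1$, and $K_S^2\ge\max(1,2p_g(S)-4)$ if $\kod(S)=2$.
\end{proof}

\section{Hodge classes in the atom of a surface}

Let $X$ be a rational fourfold, with $T_i$, $u_i$, $S_i$ as in Proposition \ref{prop:split}. Write $H=H^{\even}(X,\QQ)$ and $F=F_X$. When $i$ is fixed we drop it from the notation, and we put $N=\kappa-u$.

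\subsection{Polynomial solutions}

Take $\KK,\gamma,\Phi$ as in Definition \ref{def:type}. Let $E=H^{\even}(S,\KK)$, and let $\varepsilon$ be cup product with $c_1(S)$ on $E$. Define an injective $\KK((z))$-linear map
$$\Theta=\Phi\circ(1-\gamma z^{-1}\pt)\circ z^{-\mu_S}\colon E((z))\to H_\KK((z)).$$
It has at most a simple pole, so $\Theta=\sum_{j\ge-1}\Theta_jz^j$. From $[\mu_S,\pt]=2\,\pt$ and $z^{-1}\varepsilon z^{-\mu_S}=z^{-\mu_S}\varepsilon$ we get
\begin{equation}\label{eq:gauge}
\nabla^u\circ\Theta=\Theta\circ(z\partial_z-\varepsilon).
\end{equation}
In terms of coefficients,
\begin{equation}\label{eq:rec}
N\Theta_{-1}=0,\qquad N\Theta_{j+1}=\mu\Theta_j+\Theta_j(j+\varepsilon)\quad(j\ge-1).
\end{equation}

The cokernel of $\Phi$ is free over $\KK[[z]]$. On it, $z\nabla^u$ reduces modulo $z$ to the invertible operator $-N$. Hence every Laurent series solution of $\nabla^us=0$ in $H_\KK((z))$ lies in the image of $\Theta$. As $\varepsilon$ is nilpotent, \eqref{eq:gauge} shows that these solutions form the space $\Theta(\ker\varepsilon)$. In particular they have at most simple poles.

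We study the $F$-vector space
$$\cP_i=\{s\in H\otimes F[z^{-1}]\ :\ \nabla^{u_i}s=0\}.$$
Its elements are the $s=s_0+z^{-1}s_{-1}$ with
\begin{equation}\label{eq:poly}
\mu s_0=0,\qquad Ns_0=(\mu-1)s_{-1},\qquad Ns_{-1}=0.
\end{equation}
These equations are linear, so $\cP_\KK=\cP\otimes_F\KK$ is the space of polynomial solutions over $\KK$. For Laurent series $s,s'$, put $\langle s,s'\rangle=(s(-z),s'(z))$. Then
\begin{equation}\label{eq:pairing}
z\partial_z\langle s,s'\rangle=\langle\nabla^{u_i}s,s'\rangle+\langle s,\nabla^{u_j}s'\rangle+z^{-1}(u_i-u_j)\langle s,s'\rangle.
\end{equation}

\begin{prop}\label{prop:W}
There is a subspace $W_i\subset H^4(X,\QQ)$ such that $s\mapsto s_0$ is an isomorphism $\cP_i\to W_i\otimes F$. The spaces $W_i$ are pairwise orthogonal and nondegenerate. Moreover
$$H^2(X,\QQ)\cup W_i=0,\qquad W_i=T_{i,\QQ}\oplus(W_i\cap\Hdg(X)).$$
\end{prop}

\begin{proof}
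We use two remarks. First, a subspace of $H\otimes F$ stable under all $\partial_a$ is defined over $\QQ$, since its reduced echelon basis is killed by all $\partial_a$. Second, if $a\in H^2(X,\QQ)$ and $f\in F$, then $\partial_af$ has no term in $Q^0$.

The operators $\nabla^u_a$ preserve $\cP$ and act on $s_0$ as $\partial_a$. So the image of $s\mapsto s_0$ has the form $W\otimes F$, and $W\subset\ker\mu=H^4(X,\QQ)$.

Let $U$ be the space of those $v$ for which $z^{-1}v\in\cP$. By \eqref{eq:poly}, $U\subset H^6(X,F)$. For $v\in U$, the solution $\nabla_a^u(z^{-1}v)$ has no double pole. Therefore $a\star v=(\partial_au)v$ and $\partial_av\in U$. So $U$ is spanned by rational classes $v$. For such a class and for $a$ of degree two, the coefficient of $Q^0$ gives $a\cup v=0$. By Poincar\'e duality $v=0$. Thus $s\mapsto s_0$ is injective.

Let $w\in W$, and let $s=w+z^{-1}s_{-1}\in\cP$. The solution $\nabla^u_as$ has no constant term, so it vanishes. Hence
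$$\partial_as_{-1}+a\star w-(\partial_au)w=0.$$
For $a$ of degree two, the coefficient of $Q^0$ gives $a\cup w=0$.

If $s\in\cP_i$ and $s'\in\cP_j$ with $i\neq j$, the lowest order term in \eqref{eq:pairing} shows that $\langle s,s'\rangle=0$. So $W_i\perp W_j$. The elements of $T_i$ are constant solutions, so $T_i\subset W_i$. Since $W_i$ is orthogonal to the other $T_j$, the decomposition of $W_i$ follows. The classes in $W_i\cap\Hdg(X)$ are primitive, so this space is positive definite by the Hodge--Riemann relations. Hence $W_i$ is nondegenerate.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\dim W_i\le\nu(S_i)$.
\end{prop}

\begin{proof}
By \eqref{eq:pairing}, the pairing of two solutions is independent of $z$. On $\cP_\KK$ it equals $(s_0,s_0')$, so it is nondegenerate there. Let $a=\varepsilon b$ belong to $\ker\varepsilon$, and let $s'$ be a solution. By \eqref{eq:gauge} and \eqref{eq:pairing},
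$$\langle\Theta a,s'\rangle=-z\partial_z\langle\Theta b,s'\rangle.$$
The left side is constant and the right side has no constant term, so both vanish. Hence $\cP_\KK$ meets $\Theta(\ker\varepsilon\cap\im\varepsilon)$ trivially, and
$$\dim W\le\dim\ker\varepsilon-\dim(\ker\varepsilon\cap\im\varepsilon).$$
If $\kod(S)=0$, then $\varepsilon=0$. Otherwise $\ker\varepsilon$ has dimension $b_2(S)$. The intersection is then spanned by $c_1(S)$ and $\pt$ if $\kod(S)=1$, and by $\pt$ if $\kod(S)=2$.
\end{proof}

\subsection{A Laplace transform}

The next bound is the main point of this note.

\begin{prop}\label{prop:lower}
We have $\dim W_i\ge b_2(S_i)-b_2(X)$. The inequality is strict if $\kod(S_i)=0$.
\end{prop}

\begin{proof}
Define endomorphisms of $E$ by
$$g_{-2}=\varepsilon(\varepsilon-1),\qquad g_{-1}=\varepsilon,\qquad g_j=\prod_{l=1}^j(l+\varepsilon)^{-1}\quad(j\ge0),$$
so that $g_j(j+\varepsilon)=g_{j-1}$ for $j\ge-1$. Consider the $\KK((x))$-linear maps $E((x))\to H_\KK((x))$ given by
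$$B=\sum_{j\ge-1}\Theta_jg_jx^j,\qquad \dot B=\partial_xB+x^{-1}B\varepsilon=\sum_{j\ge-1}\Theta_jg_{j-1}x^{j-1}.$$
The recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:laplace}
(N-x)\dot B=\mu B.
\end{equation}
The skew form $(\mu\,\cdot,\cdot)$ on $H$ has kernel $H^4(X,\QQ)$. It makes $H/H^4(X,\QQ)$ a symplectic space of dimension $2+2b_2(X)$. Let $I$ be the image of $B$ in this quotient, over $\KK((x))$.

\smallskip\noindent\emph{Step 1: $\dim I\ge b_2(S)+2-\dim W$.}
Let $\cK=\ker(\mu B)\subset E((x))$. Since $N-x$ is invertible over $\KK((x))$, equation \eqref{eq:laplace} shows that $\cK=\ker\dot B$. For $f\in\cK$ we have
$$0=x\partial_x(\mu Bf)=x\mu\dot Bf+\mu B(x\partial_x-\varepsilon)f,$$
so $\cK$ is stable under $x\partial_x-\varepsilon$. This operator has the single eigenvalue $j$ on $Ex^j$. Applying polynomials in it to $f=\sum f_jx^j$, we can approximate each term $f_jx^j$ to any order in $x$. As $\cK$ is closed, it contains these terms. Hence $\cK=\cK_0((x))$ for an $\varepsilon$-stable subspace $\cK_0\subset E$.

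We have $\Theta_jg_{j-1}\cK_0=0$ for all $j\ge-1$. The operators $\varepsilon-1$ and $g_j$, for $j\ge0$, are automorphisms of $\cK_0$. So every $a\in\cK_0$ satisfies $\Theta_ja=0$ for $j\ge1$, and $\Theta_0\varepsilon a=\Theta_{-1}\varepsilon a=0$. It follows that $\Theta\varepsilon a=0$, hence $\varepsilon a=0$. Thus $\Theta a$ is a polynomial solution. We conclude that $\dim\cK_0\le\dim W$.

\smallskip\noindent\emph{Step 2: $(\mu Ba,Bb)=0$ for $a\in\ker\varepsilon$ and $b\in E$.}
Fix $a$ and call this series $f_b$. By \eqref{eq:laplace},
$$(\mu\dot Ba,Bb)+(\mu Ba,\dot Bb)=-(\dot Ba,(N-x)\dot Bb)+((N-x)\dot Ba,\dot Bb)=0.$$
Hence $x\partial_xf_b=-f_{\varepsilon b}$. So the coefficient of $x^j$ in $f_{(j+\varepsilon)b}$ vanishes for all $b$. Since $j+\varepsilon$ is invertible for $j\ne0$, each $f_b$ is constant. Now
$$Ba=\Theta_0a+x\Theta_1a+\cdots,\qquad Bb=x^{-1}\Theta_{-1}\varepsilon b+\Theta_0b+\cdots.$$
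Using \eqref{eq:rec} repeatedly, we find
\begin{align*}
f_b&=(\mu\Theta_0a,\Theta_0b)+(\mu\Theta_1a,\Theta_{-1}\varepsilon b)\\
&=(\Theta_1a,N\Theta_0b)+(\mu\Theta_1a,\Theta_{-1}\varepsilon b)\\
&=\big((\mu+1)\Theta_1a,\Theta_{-1}(\varepsilon-1)b\big)\\
&=\big(\Theta_2a,N\Theta_{-1}(\varepsilon-1)b\big)=0.
\end{align*}

\smallskip\noindent\emph{Conclusion.}
By Step 2, the symplectic form has rank at most $\rk\varepsilon$ on $I$. Therefore
$$\dim I-\rk\varepsilon\le\dim I^\perp=2+2b_2(X)-\dim I.$$
With Step 1 this gives $\dim W\ge b_2(S)-b_2(X)+1-\frac12\rk\varepsilon$. Finally, $\rk\varepsilon$ is $0$ if $\kod(S)=0$, and $2$ otherwise.
\end{proof}

\subsection{Deformations and hyperplane sections}

\begin{prop}\label{prop:deform}
Let $\xi$ be a skew endomorphism of $H^4(X,\CC)$, extended by zero to $H_\CC$. If $\exp(\CC\xi)$ preserves the genus zero Gromov--Witten invariants with even insertions, then $\xi$ preserves $W_i\otimes\CC$.

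Consequently, on every deformation $X'$ of $X$ the spaces $W_i$ are Hodge substructures, and the complexification of their sum contains $H^{3,1}(X')$.
\end{prop}

\begin{proof}
Let the degree four part of $\tau$ be arbitrary for a moment. Equivariance gives $[\xi,\kappa]=\partial_{\xi\tau}\kappa$. By \eqref{eq:flat} this equals $C-[\mu,C]$, where $C=(\xi\tau)\star$. Now restrict $\tau$ to Hodge classes again. Since $C$ commutes with $\kappa$,
$$[\nabla^u,\xi+z^{-1}C]=z^{-1}\big([\xi,\kappa]-C+[\mu,C]\big)=0.$$
So $\xi+z^{-1}C$ preserves $\cP\otimes_\QQ\CC$. It acts on constant terms as $\xi$, which proves the first assertion.

For the second, let $\xi$ act by $a-b$ on $H^{a,b}(X')$, for $a+b$ even. It vanishes outside $H^4$ because $h^{2,0}(X')=0$. Gromov--Witten invariants are deformation invariant and are defined by algebraic cycles on $X'$, so the first assertion applies. Thus $W_i$ is a Hodge substructure on $X'$. Its Hodge numbers are constant along the path from $X$ to $X'$, so the numbers $h^{3,1}(W_i)$ still add up to $h^{3,1}(X')$.
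\end{proof}

From now on, $X$ is no longer assumed to be rational.

\begin{defn}
Let $X$ be a fourfold. A Hodge substructure $V\subset H^4(X,\QQ)$ with $V^{3,1}\ne0$ is \emph{generically simple} if, on some deformation of $X$, it is a simple Hodge substructure with nonzero $(3,1)$-part. The deformation may be $X$ itself.
\end{defn}

Let $X$ be a smooth hyperplane section of a fivefold $Y$. Its vanishing cohomology $H^4(X,\QQ)_{\rm van}$ is the orthogonal complement of $H^4(Y,\QQ)$. As in \cite{bfgmp}, we call $X$ \emph{Hodge general} if this space contains no nonzero Hodge class. The following is classical; compare \cite[Proposition 2.1]{Fay}.

\begin{prop}\label{prop:van}
Suppose that $h^{3,1}(X)>h^{3,1}(Y)$, and let $V=H^4(X,\QQ)_{\rm van}$. Then the monodromy group is Zariski dense in $O(V)$, and $V$ is simple on a very general hyperplane section. In particular $V$ is generically simple, and a very general hyperplane section is Hodge general.
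\end{prop}

\begin{proof}
The monodromy acts absolutely irreducibly on $V$ \cite[Chapter 3]{Vo}, and it is either finite or Zariski dense in $O(V)$ \cite[\S4.4]{De2}. If it were finite, the intersection form on $V$ would be definite. But vanishing cycles have square $2$, while the form is negative on the real part of $V^{3,1}\oplus V^{1,3}$. So the monodromy is dense, and $\dim V\ge3$. At a very general point, every Hodge substructure is stable under a subgroup of finite index of the monodromy group \cite[Proposition 7.5]{De1}. It is therefore stable under $SO(V)$, which acts irreducibly.
\end{proof}

\section{Two irrationality criteria}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective fourfold, let $p=h^{3,1}(X)$, and let $V\subset H^4(X,\QQ)$ be generically simple. For instance, $X$ may be any smooth hyperplane section of a fivefold $Y$ with $h^{3,1}(Y)<p$, and $V$ its vanishing cohomology.
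\begin{enumerate}
\item If $p\ge2$ and $\dim V\ge9+12p$, then no deformation of $X$ is rational.
\item If $p\ge2$, $b_2(X)=1$ and $\dim V\ge14+10p$, then no deformation of $X$ is rational.
\item If $p=1$, $\dim V\ge22$ and $X$ is rational, then there is a projective K3 surface $S$ with a Hodge isometry $T(X)\simeq T(S)(-1)$ and an embedding of rational Hodge structures $H^2(S,\QQ)(-1)\hookrightarrow V$. In particular $V$ contains a nonzero Hodge class.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that a deformation $X_0$ of $X$ is rational, and take $X_0=X$ in case (3). Let $S_i$ and $W_i$ be attached to $X_0$. Let $X'$ be a deformation on which $V$ is simple with $V^{3,1}\neq0$. By Proposition \ref{prop:deform}, $V\cap\bigoplus W_i$ is a nonzero Hodge substructure on $X'$, so it equals $V$. By simplicity, $V$ projects injectively to some $W_i$. Put $S=S_i$. Proposition \ref{prop:upper} and \eqref{eq:count} give
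$$\dim V\le\nu(S),\qquad p_g(S)\le p.$$

In case (1), Lemma \ref{lem:noether} gives $\nu(S)\le\max(24,8+12p)=8+12p$, a contradiction.

In case (2), Proposition \ref{prop:lower} gives $\dim W_i\ge b_2(S)-1$. By Proposition \ref{prop:upper}, this excludes $\kod(S)=1$. Hence $\nu(S)\le\max(24,13+10p)=13+10p$, again a contradiction.

In case (3), we have $p_g(S)=1$ and $\nu(S)\ge22$, so $S$ is a K3 surface by Lemma \ref{lem:noether}. By \eqref{eq:count} it is the only surface, so $T(X)\simeq T(S)(-1)$. The Hodge structure $T(X)_\QQ$ is simple and has the same $(3,1)$-part as $V$, so it lies in $V$. Its orthogonal complement in $V$ consists of Hodge classes, and has dimension at least $22-\rk T(S)=\rho(S)$. This gives the embedding.
\end{proof}

Parts (1) and (3) contain \cite[Theorem 4.1]{bfgmp}. They require no knowledge of the monodromy representation, which is the difficulty raised in \cite[Remark 4.4]{bfgmp}.

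For the second criterion, recall that $k(X)$ is the codimension in $\Hdg(X)\cap H^4(X,\QQ)$ of the span of the products of two divisor classes.

\begin{theorem}\label{thm:lattice}
Let $X$ be a rational fourfold with $p=h^{3,1}(X)>0$. Then $T(X)$ is Hodge isometric to $\bigoplus_iT(S_i)(-1)$, for minimal surfaces $S_i$ with $p_g(S_i)>0$, and the following hold.
\begin{enumerate}
\item We have $\rho(S_i)\le b_2(X)+k(X)$, with strict inequality if $\kod(S_i)=0$. In particular, if $T(X)_\QQ$ is simple, the discriminant group of $T(X)$ is generated by $b_2(X)+k(X)$ elements.
\item If $b_2(X)=1$, no $S_i$ has Kodaira dimension one.
\item Suppose that $b_2(X)=1$ and $k(X)=0$. Let $d$ be the square of a generator of the lattice of integral Hodge classes of degree four. Then $-1$ is a square modulo $d$, and
$$10+12p-b_4(X)=dm^2+8q$$
for some integers $m\ge1$ and $0\le q\le\frac12b_3(X)$.
\end{enumerate}
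\end{theorem}

\begin{proof}
Take the surfaces of Proposition \ref{prop:split}. By Proposition \ref{prop:W}, the space $W_i\cap\Hdg(X)$ is orthogonal to all products of divisors, so it has dimension at most $k(X)$. Hence
$$\dim W_i\le b_2(S_i)-\rho(S_i)+k(X),$$
and Proposition \ref{prop:lower} gives the bound in (1). If $T(X)_\QQ$ is simple there is only one surface, and $T(X)$ has the same discriminant group as its N\'eron--Severi lattice. Part (2) follows from Propositions \ref{prop:upper} and \ref{prop:lower}.

In case (3) we have $\dim\Hdg(X)=5$, so \eqref{eq:count} allows only one surface $S$. By (1) and (2), it is of general type with $\rho(S)=1$. The lattices $T(X)$ and $T(S)$ have discriminant groups of order $d$. So the N\'eron--Severi lattice of $S$ is generated by an ample class $h$ with $h^2=d$, and $K_S\equiv mh$ with $m\ge1$. Since $b_2(S)=b_4(X)$, the equality follows from \eqref{eq:noether} and \eqref{eq:count}.

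Both $T(X)$ and $T(S)$ are orthogonal complements of primitive vectors of square $d$ in unimodular lattices. So both have the discriminant bilinear form $-xy/d$ on $\ZZ/d$. Since $T(X)\simeq T(S)(-1)$, this form is isomorphic to its opposite. Thus $-1$ is a square modulo $d$.
\end{proof}

\begin{remark}
For $q=0$, the equality in (3) is that of \cite[Proposition 1.2(3)]{Fay}. It is proved there under a bound on the multiplicity of an eigenvalue of small quantum multiplication.
\end{remark}

\begin{remark}
We used only that a rational fourfold is birational to a fourfold $M$ with $b_1(M)=h^{2,0}(M)=0$ and $T(M)=0$. The product of $\PP^1$ with a rationally connected threefold has these properties. So both theorems remain true with ``rational'' replaced by ``rationally connected and ruled''.
\end{remark}

\begin{remark}
One would like to know whether every Hodge general hyperplane section with $b_2(X)=1$ and $h^{3,1}(X)>h^{3,1}(Y)$ is irrational. We do not prove this. Our argument does not exclude that $W_i$ contains Hodge classes coming from $Y$, nor that the conditions of Theorem \ref{thm:lattice}(3) are satisfied.
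\end{remark}

\section{Applications}

We first show that the bounds in parts (1) and (3) of Theorem \ref{thm:main} cannot be lowered.

\begin{prop}\label{prop:optimal}
For every $p\ge1$ there is a projective fivefold $Y$ with $h^{3,1}(Y)=0$ whose very general hyperplane section $X$ is rational and Hodge general, with $h^{3,1}(X)=p$ and
$$\dim H^4(X,\QQ)_{\rm van}=\begin{cases}21&\text{if }p=1,\\ 8+12p&\text{if }p\ge2.\end{cases}$$
\end{prop}

\begin{proof}
Let $L_1,L_2$ be very ample line bundles on a fourfold $M$, and embed $Y=\PP_M(L_1\oplus L_2)$ by its tautological quotient bundle. A general hyperplane section $X$ is the blow-up of $M$ along a complete intersection $S$ of divisors in $|L_1|$ and $|L_2|$. We have $b_4(X)=b_4(M)+b_2(S)$ and $b_4(Y)=b_4(M)+b_2(M)$. So the vanishing cohomology has dimension $b_2(S)-b_2(M)$.

For $p=1$, take $M=\PP^4$, $L_1=\cO(2)$ and $L_2=\cO(3)$. Then $S$ is a K3 surface. For $p\ge2$, take $M=\PP^1\times\PP^3$, $L_1=\cO(1,2)$ and $L_2=\cO(p,2)$. Then $S\to\PP^1$ is an elliptic fibration with $q(S)=0$ and $K_S=\cO(p-1,0)|_S$. Hence $p_g(S)=p$, and $b_2(S)=10+12p$ by \eqref{eq:noether}. In both cases Hodge generality follows from Proposition \ref{prop:van}.
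\end{proof}

For $p\ge2$ we do not claim optimality among Fano fourfolds. The bound in Theorem \ref{thm:main}(2) is optimal at least for $p=3$. Indeed, smooth intersections of three quadrics in $\PP^7$ have vanishing cohomology of dimension $43=13+10p$, and some of them are rational \cite{HPT}.

\begin{coro}
Let $X$ be a cubic fourfold, a Gushel--Mukai fourfold or a K\"uchle fourfold of type $(c5)$, viewed as a hyperplane section as in \cite[Proposition 5.1]{bfgmp}. If $X$ is rational, then $H^4(X,\QQ)_{\rm van}\simeq H^2(S,\QQ)(-1)$ as Hodge structures, for a projective K3 surface $S$.
\end{coro}

\begin{proof}
In each case $p=1$ and the vanishing cohomology has dimension $22$. Apply Theorem \ref{thm:main}(3).
\end{proof}

This recovers results of \cite{G1,bmp}, and the result of Fay announced in \cite{bfgmp}, without computing any quantum product. The next five families do not satisfy the inequality of \cite{bfgmp}. Their irrationality was established by quantum computations in \cite{ACG} and \cite{Fay}.

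\begin{prop}
The following fourfolds are irrational:
\begin{enumerate}
\item Hodge general quadric sections of the Mukai fivefolds of genus $7$, $9$ and $10$;
\item very general K\"uchle fourfolds of types $(b11)$ and $(c6)$.
\end{enumerate}
\end{prop}

\begin{proof}
The fivefolds in (1) are linear sections of the spinor tenfold and of $LG(3,6)$, and the adjoint variety of $G_2$. They have degrees $12$, $16$, $18$. The group $H^4(Y,\ZZ)$ is generated by $h^2$, $h^2/2$, $h^2/3$ respectively, and it is primitive in $H^4(X,\ZZ)$ by the Lefschetz theorem. So $d$ is $24$, $8$ or $4$, and $-1$ is not a square modulo $d$. Since $T(X)\ne0$, Theorem \ref{thm:lattice}(3) shows that $X$ is irrational.

In (2) we have $b_2(X)=1$ and $p=2$. The lattice $T(X)$ has rank $32$, is simple as a rational Hodge structure, and has discriminant group $(\ZZ/3)^2$ or $\ZZ/9$; see \cite[Section 1]{Fay}. If $X$ were rational, Theorem \ref{thm:lattice}(2) would give a single surface $S$, of general type, with $p_g(S)=2$. Then \eqref{eq:noether} forces $\rho(S)=K_S^2=1$, so $T(S)$ is unimodular. This is a contradiction.
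\end{proof}

Finally, here is an application in which the ambient fivefold is subject only to a condition on its cohomology ring.

\begin{coro}\label{cor:divisible}
Let $Y$ be a fivefold in which the products of two divisors span a subspace of $H^4(Y,\QQ)$ of dimension greater than $b_2(Y)$. Let $X$ be a Hodge general hyperplane section with $h^{3,1}(X)>h^{3,1}(Y)$, whose class in $\mathrm{Pic}(Y)$ is divisible by an integer $m\ge2$. Then $X$ is irrational.
\end{coro}

\begin{proof}
Suppose that $X$ is rational, and let $V$ be its vanishing cohomology. Then $V\subset T(X)_\QQ$, so some $W_i$ is not orthogonal to $V$. By Propositions \ref{prop:van} and \ref{prop:deform}, this $W_i$ is stable under $\mathfrak{so}(V)$. Hence $V\subset W_i$, and so $V\subset T_{i,\QQ}$.

Let $\Lambda$ be the orthogonal complement of $T_i$ in $H^4(X,\ZZ)$ modulo torsion. By the Lefschetz theorem it lies in the image of $H^4(Y,\ZZ)$, so its form is divisible by $m$. Its discriminant group therefore needs $\rk\Lambda$ generators. This group is also that of $T(S_i)$, so $\rho(S_i)\ge\rk\Lambda$. But $\Lambda$ contains all integral Hodge classes of degree four, so the hypothesis gives $\rk\Lambda>b_2(X)+k(X)$. This contradicts Theorem \ref{thm:lattice}(1).
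\end{proof}

For example, the hypothesis on $Y$ holds for the product of any rational surface with any rationally connected threefold.

\end{document}
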